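\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\mk}{MK}
\DeclareMathOperator{\Rea}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sliced optimal transport: how much is lost?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal H\"older exponent with which the sliced Monge--Kantorovich metric $\mk_{p,q}$ controls the classical metric $\mk_p$ on measures with bounded $m$th moment, for all $1\le p<\infty$, $1\le q\le\infty$ and $p\le m\le\infty$. On arbitrary bounded subsets of $\mathcal P_p(\R^n)$, which is the case $m=p$, the two metrics are H\"older equivalent if $p$ is \emph{not} an integer, and in general not even uniformly equivalent if it is. This answers a question of Letrouit and M\'erigot. For measures on a ball we remove the logarithm from Zighem's estimate at the critical value of $p$, so the optimal modulus of continuity is a pure power in every case. For finite $m$ there is also a critical case. We show that a logarithmic loss can occur there, but do not determine its exact size.
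\end{abstract}

\maketitle

\section{Introduction}
Let $n\ge2$ and $1\le p<\infty$. The set $\mathcal P_p(\R^n)$ of Borel probability measures whose $p$th moment is finite carries the \emph{Monge--Kantorovich metric}
\[
\mk_p^{\R^n}(\mu,\nu):=\inf_{\gamma}\left(\int|x-y|^p\,d\gamma(x,y)\right)^{1/p},
\]
where $\gamma$ runs over the couplings of $\mu$ and $\nu$. Let $\sigma$ be the uniform probability measure on $\Sn$. For $\omega\in\Sn$, let $\mu^\omega$ be the image of $\mu$ under $x\mapsto\ip x\omega$.

\begin{definition}[\cite{KT}]
For $1\le q\le\infty$, the \emph{sliced $(p,q)$-Monge--Kantorovich metric} is
\[
\mk_{p,q}(\mu,\nu):=\bigl\|\omega\mapsto\mk_p^\R(\mu^\omega,\nu^\omega)\bigr\|_{L^q(\sigma)}.
\]
\end{definition}

The choices $q=p$ and $q=\infty$ give the sliced and max-sliced Wasserstein metrics, and always $\mk_{p,q}\le\mk_p^{\R^n}$. Kitagawa and Takatsu \cite[Main Theorem (2), (3)]{KT} proved that these two metrics induce the same topology, and that for most $(p,q)$ they are not bi-Lipschitz equivalent. We sharpen both statements by computing the following modulus of continuity.

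\begin{definition}
For $p\le m\le\infty$, let $\M_m$ be the set of probability measures $\mu$ on $\R^n$ with $\||x|\|_{L^m(\mu)}\le1$. For $0<\delta\le1$, set
\[
\Omega_m(\delta):=\sup\bigl\{\mk_p^{\R^n}(\mu,\nu)\bigm|\mu,\nu\in\M_m,\ \mk_{p,q}(\mu,\nu)\le\delta\bigr\}.
\]
\end{definition}

Thus $\M_\infty$ consists of the measures on the closed unit ball. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $n,p,q,m$, and $A\asymp B$ if also $B\lesssim A$. Finally, put
\[
\beta_q:=1+\frac{n-2}{\min\{q,2\}}.
\]

\begin{mainthm}
Let $n\ge2$, $1\le p<\infty$ and $1\le q\le\infty$. The following hold for $0<\delta\le1$.
\begin{enumerate}
\item\label{main:p} If $p\notin\N$, then
\[
\Omega_p(\delta)\asymp\delta^{1/(p+\beta_{\min\{p,q\}})}.
\]
If $p\in\N$, then $\Omega_p(\delta)\asymp1$.
\item\label{main:m} Let $p<m<\infty$ and
\[
\alpha:=\min\left\{\frac1{1+\beta_q},\ \frac{m}{p(m+\beta_q)}\right\}.
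\]
If the two entries of the minimum differ, then $\Omega_m(\delta)\asymp\delta^\alpha$. If they are equal, then
\[
\delta^\alpha\lesssim\Omega_m(\delta)\lesssim\delta^\alpha\log(e/\delta)^{1/p},
\]
and if in addition $n\ge3$ and $p<q\le2$, then $\Omega_m(\delta)\gtrsim\delta^\alpha\log(e/\delta)^{\alpha(1/p-1/q)}$.
\item\label{main:ball} Without exception,
\[
\Omega_\infty(\delta)\asymp\delta^{1/\max\{p,\,1+\beta_q\}}.
\]
\end{enumerate}
\end{mainthm}

\begin{remark}
The two metrics have the same bounded sets. Indeed, $v\mapsto\|\ip\cdot v\|_{L^p(\mu)}$ is a seminorm, so it dominates $|\ip{v_0}{\cdot}|$ for a vector $v_0$ whose length is the maximum of the seminorm on $\Sn$. Hence $\mk_{p,q}(\delta_0,\mu)\gtrsim|v_0|\ge n^{-1}\mk_p^{\R^n}(\delta_0,\mu)$. By scaling, part~\eqref{main:p} therefore says that the identity map
\[
(\mathcal P_p(\R^n),\mk_{p,q})\to(\mathcal P_p(\R^n),\mk_p^{\R^n})
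\]
is H\"older continuous on bounded sets exactly when $p\notin\N$.
\end{remark}

\begin{remark}
The critical case $p=1+\beta_q$ of part~\eqref{main:ball} includes the quadratic cost in the plane. On the unit disc we get $(\mk_2^{\R^2})^2\lesssim\mk_{2,1}\le\mk_{2,2}$.
\end{remark}

\begin{remark}
The theorem gives the order of $\Omega_m$ for all parameters but one. For $1<p<1+\beta_q$ and the single value $m=p\beta_q/(1+\beta_q-p)$, we know the exponent but not the exact logarithmic correction.
\end{remark}

\subsection*{Literature}
For $m=\infty$, the first H\"older estimate is due to Bonnotte \cite{Bon}. When $p=1$, the optimal exponent was found by Carlier, Figalli, M\'erigot and Wang \cite{CFMW} for $q=1$, and by Bobkov--G\"otze \cite{BG} and Niles-Weed--Shkrob \cite{NWS} for $q=\infty$. Zighem \cite[Theorem 1.1, Remark 3.6]{Z} recently found it for all $p$ and $q$, which also completes the list of cases in \cite[Main Theorem (3)]{KT}. That paper proves part~\eqref{main:ball} when $p\ne1+\beta_q$. For $p=1+\beta_q$ its upper bound is $(\delta\log(e/\delta))^{1/p}$. What is new in part~\eqref{main:ball} is the removal of this logarithm.

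For finite $m$, Bobkov and G\"otze \cite{BG} treat $p=1$, $q=\infty$ with an exponent that depends on $m$. Part~\eqref{main:m} gives $2/(n+2)$ for every $m>1$. Letrouit and M\'erigot \cite[Section 1.2]{LM} treat $q=p$ and $m>p$. Their exponent is $(m-p)/(p(nm-1))$ for odd $n$, with $n+1$ in place of $n$ for even $n$, and it tends to zero as $m\downarrow p$. They also prove that uniform equivalence fails on $\M_p$ when $q=p\in\N$, and leave non-integer $p$ open. Part~\eqref{main:p} settles this question.

Several ingredients come from earlier work. Inequality \eqref{eq:multi} below is a dual form of the multiscale inequality \cite[Theorem 1.3]{Z}. The new point is the pointwise summability \eqref{eq:summable}, which we obtain by inserting a regular function between two Kantorovich potentials. This is in the spirit of Lasry--Lions regularization \cite{LL} and, for $p=2$, of the comparison with the Zolotarev distance in \cite{BB}. Lemma~\ref{lem:ridge} is essentially contained in \cite{CFMW} and \cite[Lemma 3.4]{Z}, and dyadic shells are used as in \cite{FG}. The end of the proof of Lemma~\ref{lem:circle} is an elementary instance of the Logvinenko--Sereda principle. The measures in Lemma~\ref{lem:osc} adapt the oscillating examples of \cite[Section 4.1]{Z}. The example for $p\in\N$ uses the classical fact that some homogeneous functions have zero Radon transform away from the origin.

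\section{Proofs of main results}
We first fix notation and prove two lemmas used in all of the upper bounds. Given $\mu$ and $\nu$, we write
\[
f:=\mu-\nu,\qquad f^\omega:=\mu^\omega-\nu^\omega,\qquad D_p(\omega):=\mk_p^\R(\mu^\omega,\nu^\omega).
\]
Recall that $\mk_{p,q}$ is nondecreasing in both indices. The H\"older conjugates of $p$ and $q$ are $p'$ and $q'$. The open ball of radius $r$ about the origin is $B_r$, and $\hat g(\xi)=\int g(x)e^{-i\ip x\xi}dx$. For $0<h\le r$, an \emph{$(r,h)$-bump} is a real function $g\in C_c^\infty(B_{3r})$ with $|\nabla^kg|\le C_kh^{-k}$ for all $k\ge0$, where $C_k$ depends only on $k,n,p$.

Fix a radial $\Phi\in C_c^\infty(B_{1/2})$ with integral one, and put $\Phi_j:=2^{jn}\Phi(2^j\cdot)$. By Newton's theorem, $\Phi-\Phi_{-1}=\Delta\Theta$ for a radial $\Theta\in C_c^\infty(B_1)$. Put $K:=\nabla\Theta$ and $K_j:=2^{jn}K(2^j\cdot)$, so that
\[
2^{-j}\operatorname{div}K_j=\Phi_j-\Phi_{j-1}.
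\]
For a vector field $b$, we write $K_j*b$ for the sum of the componentwise convolutions.

\begin{lemma}\label{lem:potential}
For $\mu,\nu\in\M_\infty$ there are $(1,2^{-j})$-bumps $g_j$, $j\ge0$, such that
\begin{equation}\label{eq:multi}
\mk_p^{\R^n}(\mu,\nu)^p\le\sum_{j\ge0}2^{-jp}\int g_j\,df.
\end{equation}
For $j\ge1$ we have $g_j=K_j*b_j$, with $b_j$ vanishing outside $B_2$. If $p>1$, then
\begin{equation}\label{eq:summable}
\sup_{x\in\R^n}\sum_{j\ge1}|b_j(x)|\lesssim1.
\end{equation}
\end{lemma}

\begin{proof}
By Kantorovich duality \cite[Theorem 5.10]{V}, there are $\varphi,\psi\in C(\overline B_1)$ with $\psi(z)-\varphi(y)\le|y-z|^p$ and $\mk_p^{\R^n}(\mu,\nu)^p=\int\psi\,d\mu-\int\varphi\,d\nu$. For $x\in\R^n$ define
\[
u_+(x):=\min_{y\in\overline B_1}\bigl(\varphi(y)+2^p|x-y|^p\bigr),\qquad
u_-(x):=\max_{z\in\overline B_1}\bigl(\psi(z)-2^p|x-z|^p\bigr).
\]
These functions are locally Lipschitz. If $y$ and $z$ are optimal at $x$, then
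\[
u_+(x)-u_-(x)\ge2^p\bigl(|x-y|^p+|x-z|^p\bigr)-|y-z|^p\ge|x-y|^p+|x-z|^p.
\]
So $\ell:=(u_+-u_-)^{1/p}$ is well defined, and $|\nabla u_\pm|\le p2^p\ell^{p-1}$ almost everywhere. It follows that $(\ell^p+\eps)^{1/p}$ is $2^{p+1}$-Lipschitz for every $\eps>0$, and hence so is $\ell$. Since $\int\psi\,d\mu\ge\int\varphi\,d\nu$, we have $\varphi(y)\le\psi(z)$ for some $y,z$, and thus $\ell\lesssim1$ on $B_2$.

The function $u:=(u_++u_-)/2$ satisfies $|\nabla u|\lesssim\ell^{p-1}$, where we set $\nabla u:=0$ on the exceptional null set. On $\overline B_1$ we have $\psi\le u_-$ and $u_+\le\varphi$, so
\begin{equation}\label{eq:slack}
\psi+\tfrac12\ell^p\le u\le\varphi-\tfrac12\ell^p.
\end{equation}
Also $u=u*\Phi+\sum_{j\ge1}2^{-j}K_j*\nabla u$. For a constant $A\ge2^{p+2}$, set
\[
b_j:=2^{j(p-1)}\one_{B_2\cap\{\ell\le A2^{-j}\}}\nabla u,\qquad
w:=u*\Phi+\sum_{j\ge1}2^{-jp}K_j*b_j.
\]
Let $x\in\overline B_1$. If $|x-y|\le2^{-j}$ and $\ell(y)>A2^{-j}$, then $\ell(y)\le2\ell(x)$. Therefore
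\[
|u(x)-w(x)|\lesssim\sum_{j:\ A2^{-j}<2\ell(x)}2^{-j}\ell(x)^{p-1}\lesssim A^{-1}\ell(x)^p,
\]
with constants independent of $A$. Fix $A=A(n,p)$ so large that \eqref{eq:slack} gives $\psi\le w\le\varphi$ on $\overline B_1$. Then $\mk_p^{\R^n}(\mu,\nu)^p\le\int w\,df$.

This is \eqref{eq:multi}, with $g_0$ the product of $u*\Phi-u(0)$ and a fixed cutoff in $C_c^\infty(B_{3/2})$ equal to one on $\overline B_1$. Finally,
\[
|b_j|\lesssim(2^j\ell)^{p-1}\one_{\{2^j\ell\le A\}}.
\]
This shows that the $g_j$ are bumps, and for $p>1$ a geometric series gives \eqref{eq:summable}.
\end{proof}

Fourier inversion in polar coordinates writes each real $g\in C_c^\infty(\R^n)$ as
\begin{equation}\label{eq:profile}
g(x)=\int_{\Sn}G(\omega,\ip x\omega)\,d\sigma(\omega),\qquad
G(\omega,t):=c_n\int_\R|\tau|^{n-1}\hat g(\tau\omega)e^{i\tau t}\,d\tau,
\end{equation}
with a dimensional constant $c_n$. We call $G$ the \emph{profile} of $g$, and set
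\[
\Lambda_k(\omega):=\sup_{t\in\R}|\partial_t^kG(\omega,t)|.
\]

\begin{lemma}\label{lem:ridge}
Let $g\in C_c^\infty(B_{3r})$, $h>0$, $k\ge1$ and $g^h:=(1-h^2\Delta)^{n+k}g$. Then, with constants that may depend on $k$,
\[
\|\Lambda_k\|_{L^\infty}\lesssim h^{-k}(r/h)^{n-1}\|g^h\|_{L^\infty},\qquad
\|\Lambda_k\|_{L^2(\sigma)}\lesssim h^{-k-n/2}\|g^h\|_{L^2}.
\]
If $g$ is an $(r,h)$-bump, then $\|\Lambda_k\|_{L^{q'}(\sigma)}\lesssim h^{-k}(r/h)^{\beta_q}$, and for $\mu,\nu\in\mathcal P_1(\R^n)$,
\begin{equation}\label{eq:basic}
\left|\int g\,df\right|\lesssim h^{-1}(r/h)^{\beta_q}\mk_{1,q}(\mu,\nu).
\end{equation}
\end{lemma}

\begin{proof}
Up to a constant, the Fourier transform of $\partial_t^kG(\omega,\cdot)$ is
\[
|\tau|^{n-1}\tau^k(1+h^2\tau^2)^{-n-k}\,\widehat{g^h}(\tau\omega).
\]
For $h=1$ the factor in front of $\widehat{g^h}$ belongs to $H^1(\R)$, so it is the transform of an integrable function. By scaling, $\partial_t^kG(\omega,\cdot)$ is the convolution of a kernel of $L^1$ norm $Ch^{1-n-k}$ with the Radon transform of $g^h$. The latter is bounded by $Cr^{n-1}\|g^h\|_{L^\infty}$, which proves the first bound.

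By the Cauchy--Schwarz inequality,
\[
\Lambda_k(\omega)^2\lesssim h^{-n-2k}\int_\R|\tau|^{n-1}|\widehat{g^h}(\tau\omega)|^2d\tau,
\]
and Plancherel's theorem gives the second bound. For a bump the two bounds read $h^{-k}(r/h)^{n-1}$ and $h^{-k}(r/h)^{n/2}$, and H\"older's inequality gives the $L^{q'}$ bound. Lastly, \eqref{eq:profile} yields $|\int g\,df|\le\int\Lambda_1D_1\,d\sigma$, which implies \eqref{eq:basic}.
\end{proof}

\subsection{Upper bounds under moment conditions}
We begin by localizing to the shells $S_r:=\{r/2\le|x|\le2r\}$, $r\in2^\Z$.

\begin{lemma}\label{lem:shells}
For $\mu,\nu\in\mathcal P_p(\R^n)$ there are $(r,h)$-bumps $g_{r,h}$ supported in $S_r$, indexed by $r,h\in2^\Z$ with $h\le r$, such that
\[
\mk_p^{\R^n}(\mu,\nu)^p\lesssim\sum_{h\le r}A_{r,h},\qquad A_{r,h}:=h^p\left|\int g_{r,h}\,df\right|.
\]
\end{lemma}

\begin{proof}
Let $\chi_r=\chi(\cdot/r)$ be a smooth partition of unity on $\R^n\setminus\{0\}$ with $\chi_r$ supported in $S_r$. Put $\mu_r:=\chi_r\mu+(1-\int\chi_r\,d\mu)\delta_0$, and define $\nu_r$ in the same way.

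Let $\varphi,\psi$ be bounded and continuous with $\psi(x)-\varphi(y)\le2^{1-p}|x-y|^p$. The right side is at most $|x|^p+|y|^p$. So, after subtracting the same constant from both functions, we have $\psi\le|\cdot|^p$ and $\varphi\ge-|\cdot|^p$. Now redefine $\psi(0)=\varphi(0)=0$. This does not decrease $\int\psi\,d\mu-\int\varphi\,d\nu$, and the new pair satisfies $\psi(x)-\varphi(y)\le|x-y|^p$. Hence
\[
\int\psi\,d\mu-\int\varphi\,d\nu=\sum_r\left(\int\psi\,d\mu_r-\int\varphi\,d\nu_r\right)\le\sum_r\mk_p^{\R^n}(\mu_r,\nu_r)^p.
\]
By Kantorovich duality, the last sum is at least $2^{1-p}\mk_p^{\R^n}(\mu,\nu)^p$. Apply Lemma~\ref{lem:potential}, rescaled to $\overline B_{2r}$, to each pair $(\mu_r,\nu_r)$, and use the identity $\int g\,d(\mu_r-\nu_r)=\int\chi_r\,(g-g(0))\,df$.
\end{proof}

The profile of $g_{r,h}$ need not be small near $t=0$, but it can be corrected there.

\begin{lemma}\label{lem:taylor}
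Let $N:=\lfloor p\rfloor$ and $\vartheta(u):=\min\{u^N,u^{N-1}\}$. Every $(r,h)$-bump $g$ that vanishes near the origin can be written as $g(x)=\int\widetilde G(\omega,\ip x\omega)\,d\sigma(\omega)$, where
\[
|\partial_t\widetilde G(\omega,t)|\le\Lambda(\omega)\,h^{-1}\vartheta(|t|/h),\qquad\|\Lambda\|_{L^{q'}(\sigma)}\lesssim(r/h)^{\beta_q}.
\]
\end{lemma}

\begin{proof}
Differentiating $g(\eps x)$ at $\eps=0$ in \eqref{eq:profile} shows that
\[
\int_{\Sn}\partial_t^kG(\omega,0)\ip x\omega^k\,d\sigma(\omega)=0\qquad\text{for all }k\ge0.
\]
So we may let $\widetilde G(\omega,\cdot)$ be $G(\omega,\cdot)$ minus its Taylor polynomial of degree $N$ at $0$. Then $|\partial_t\widetilde G|\le\Lambda_{N+1}|t|^N$ and $|\partial_t\widetilde G|\le2\Lambda_N|t|^{N-1}$. Take $\Lambda:=h^{N+1}\Lambda_{N+1}+2h^N\Lambda_N$ and apply Lemma~\ref{lem:ridge}.
\end{proof}

Since $|\widetilde G|\le C_g(1+|t|^N)$ and $N\le p$, Fubini's theorem gives
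\[
\int g\,df=\iint\widetilde G(\omega,t)\,df^\omega(t)\,d\sigma(\omega).
\]
To estimate the inner integrals, suppose that $\sum_i|H_i'(t)|\le\Gamma(|t|)$ with $\Gamma$ nondecreasing. Then $\sum_i|H_i(t)-H_i(t')|\le|t-t'|(\Gamma(|t|)+\Gamma(|t'|))$. Integrating against an optimal coupling of $\mu^\omega$ and $\nu^\omega$, and using $|\ip x\omega|\le|x|$, we get
\begin{equation}\label{eq:Gamma}
\sum_i\left|\int H_i\,df^\omega\right|\le2D_p(\omega)\,\|\Gamma(|x|)\|_{L^{p'}(\mu+\nu)}.
\end{equation}

\begin{proof}[Proof of the upper bounds in Main Theorem~\eqref{main:p}]
Since $\Omega_p\le2$, we may assume $p\notin\N$. Replacing $q$ by $\min\{p,q\}$, we may also assume $q\le p$. Let $\mu,\nu\in\M_p$ with $\mk_{p,q}(\mu,\nu)\le\delta$, and write $\beta=\beta_q$.

Fix $j\ge0$ and let $h=2^{-j}r$. The moment bound gives
\[
\sum_rA_{r,h}\lesssim2^{-jp}\sum_rr^p(\mu+\nu)(S_r)\lesssim2^{-jp}.
\]
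Next let $\Lambda^r$ be the function given by Lemma~\ref{lem:taylor} for $g_{r,h}$, and set
\[
\Gamma(\omega,u):=\sum_r\Lambda^r(\omega)\,h^{p-1}\vartheta(u/h).
\]
Because $N<p<N+1$, we have
\[
\|\Gamma(\cdot,u)\|_{L^{q'}(\sigma)}\lesssim2^{j\beta}\Bigl(\sum_{h\le u}h^{p-N}u^{N-1}+\sum_{h>u}h^{p-1-N}u^N\Bigr)\lesssim2^{j\beta}u^{p-1}.
\]
This is the only place where $p\notin\N$ is used. Now apply \eqref{eq:Gamma}, H\"older's inequality in $\omega$, and Minkowski's integral inequality, which is available since $q'\ge p'$:
\begin{align*}
\sum_rA_{r,h}&\lesssim\delta\,\Bigl\|\|\Gamma(\omega,|x|)\|_{L^{p'}(\mu+\nu)}\Bigr\|_{L^{q'}(\sigma)}
\le\delta\,\Bigl\|\|\Gamma(\omega,|x|)\|_{L^{q'}(\sigma)}\Bigr\|_{L^{p'}(\mu+\nu)}\\
&\lesssim2^{j\beta}\delta\,\bigl\||x|^{p-1}\bigr\|_{L^{p'}(\mu+\nu)}\lesssim2^{j\beta}\delta.
\end{align*}
By Lemma~\ref{lem:shells},
\[
\mk_p^{\R^n}(\mu,\nu)^p\lesssim\sum_{j\ge0}\min\{2^{-jp},2^{j\beta}\delta\}\lesssim\delta^{p/(p+\beta)}.\qedhere
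\]
\end{proof}

\begin{proof}[Proof of the upper bounds in Main Theorem~\eqref{main:m}]
Let $\mu,\nu\in\M_m$ with $\mk_{p,q}(\mu,\nu)\le\delta$. Write $\beta=\beta_q$, $s=1+\beta$ and $\theta=m/(m+\beta)$. We have the bounds
\[
A_{r,h}\lesssim h^p(\mu+\nu)(S_r)\lesssim h^{p-m}(r/h)^{-m},\qquad
A_{r,h}\lesssim\min\{h^{p-1},1\}\,(r/h)^\beta\delta.
\]
In the second, the factor $h^{p-1}$ comes from \eqref{eq:basic}. The factor $1$ comes from Lemma~\ref{lem:taylor} and \eqref{eq:Gamma}, because $\vartheta(u)\le u^{p-1}$.

For $X,Y>0$ we have $\sum_{j\ge0}\min\{X2^{-jm},Y2^{j\beta}\}\lesssim X^{1-\theta}Y^\theta$. Also $\sum_r(\mu+\nu)(S_r)\lesssim1$. Summing over $r\ge h$ with $h$ fixed therefore gives
\[
\sum_rA_{r,h}\lesssim
\begin{cases}
h^{-(m-p)(1-\theta)}\delta^\theta,&h\ge1,\\
h^p\min\{1,(\delta h^{-s})^\theta\},&h<1.
\end{cases}
\]
The sum over $h\ge1$ is $O(\delta^\theta)$. The sum over $h<1$ is $O(\delta^{p/s})$ if $p<s\theta$, is $O(\delta^\theta)$ if $p>s\theta$, and is $O(\delta^\theta\log(e/\delta))$ if $p=s\theta$. Since $p\alpha=\min\{p/s,\theta\}$, Lemma~\ref{lem:shells} finishes the proof.
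\end{proof}

\subsection{Upper bound on a ball}
The critical case with $q=1$ requires the following lemma. It is easy to bound each term of the sum below by $\mk_{1,1}$. The point is that the terms can be added without loss.

\begin{lemma}\label{lem:circle}
Let $\kappa\in C^\infty(\R)$ satisfy $|\kappa^{(k)}(t)|\le C_k(1+|t|)^{-2}$ for all $k\ge0$. Let $b_j$, $j\ge1$, be Borel functions vanishing outside $B_2$ with $\sum_j|b_j|\le1$. For $\mu,\nu\in\M_\infty$, set
\[
G_j(\omega,t):=\int b_j(x)\,\kappa\bigl(2^j(t-\ip x\omega)\bigr)\,dx,\qquad I_j(\omega):=\int G_j(\omega,t)\,df^\omega(t).
\]
Then $\sum_j\|I_j\|_{L^1(\sigma)}\lesssim\mk_{2,1}(\mu,\nu)$, with a constant that also depends on $\kappa$.
\end{lemma}

\begin{proof}
We make two reductions. First, $\sigma$ is an average of uniform measures on great circles, so it suffices to prove the analogous inequality on each great circle. On such a circle, $I_j$ and $D_2$ do not change if we project $\mu,\nu$ onto its plane and integrate $b_j$ over the orthogonal variables. So we may assume $n=2$.

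Second, let $\zeta$ be an even Schwartz function with $\hat\zeta$ supported in $[-1,1]$ and equal to one near $0$, and let $\zeta_i=2^i\zeta(2^i\cdot)$. Write $\kappa=\sum_{i\ge0}\kappa_i$, where $\kappa_0=\kappa*\zeta_0$ and $\kappa_i=\kappa*(\zeta_i-\zeta_{i-1})$. All moments of $\zeta_i-\zeta_{i-1}$ vanish, so Taylor's formula gives
\[
|\kappa_i|+|\kappa_i'|\lesssim2^{-3i}(1+|t|)^{-2}.
\]
Thus $\kappa_i(2^{-i}\cdot)$ has spectrum in $[-1,1]$, and it and its derivative are $O(2^{-i}(1+|t|)^{-2})$. Shifting the index $j$ by $i$ and summing over $i$, we see that it suffices to treat the case
\[
\operatorname{spt}\hat\kappa\subset[-1,1],\qquad|\kappa|+|\kappa'|\le(1+|t|)^{-2},
\]
with an absolute constant.

Let $\mathcal D_j$ be the nested partitions of the circle into $2^j$ equal arcs, and set
\[
\Gamma_j(\omega,y):=\int|b_j(x)|\,2^j\bigl(1+2^j|\ip{y-x}\omega|\bigr)^{-2}dx,\qquad\Sigma_j:=\sum_{k\ge j}\Gamma_k.
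\]

\smallskip\noindent
{\bf Claim 1.} If $|y|\le1$ and $Q\in\mathcal D_j$, then $\fint_Q\Sigma_j(\omega,y)^2\,d\sigma(\omega)\lesssim1$.\\
{\it Proof of Claim 1.}
Let $\eps=2\pi2^{-j}$ and $\omega_0\in Q$. For $z\ne0$ put $u=|\ip z{\omega_0}|$. For all $k\ge j$,
\[
\fint_Q2^k(1+2^k|\ip z\omega|)^{-2}d\sigma(\omega)\lesssim M(z):=
\begin{cases}
(\eps|z|)^{-1},&u\le2\eps|z|,\\
\min\{u^{-1},\eps u^{-2}\},&u>2\eps|z|.
\end{cases}
\]
Indeed, the integral over the whole circle is $O(1/|z|)$, which gives the first case. In the second case, $|\ip z\omega|\ge u/2$ on $Q$.

The first region is a double sector of angle $O(\eps)$. In the second region, for given $u$, the other coordinate of $z\in B_3$ ranges over an interval of length at most $\min\{6,u/\eps\}$. Hence $\int_{B_3}M\,dz\lesssim1$. As $M$ does not depend on $k$ and $\sum_k|b_k|\le1$, we obtain
\begin{equation}\label{eq:carleson}
\fint_Q\Sigma_j(\omega,y)\,d\sigma(\omega)\lesssim1.
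\end{equation}

On each $Q'\in\mathcal D_k$, the values of $\Gamma_k(\cdot,y)$ are comparable with one another, because $|y-x|\le3$. So \eqref{eq:carleson} for $Q'$ gives $\int_{Q'}\Gamma_k\Sigma_k\,d\sigma\lesssim\int_{Q'}\Gamma_k\,d\sigma$. Since $\Sigma_j^2\le2\sum_{k\ge j}\Gamma_k\Sigma_k$, summing over $Q'\subset Q$ and $k\ge j$ yields
\[
\int_Q\Sigma_j^2\,d\sigma\lesssim\int_Q\Sigma_j\,d\sigma\lesssim\sigma(Q).\tag*{$\diamondsuit$}
\]

For a constant $A\ge1$ to be chosen, define the increasing sequence of sets
\[
E_j:=\bigl\{\omega\bigm|\|\Sigma_j(\omega,\cdot)\|_{L^2(\mu)}\le A\bigr\}.
\]
Claim 1 and Chebyshev's inequality give
\begin{equation}\label{eq:thick}
\sigma(Q\setminus E_j)\lesssim A^{-2}\sigma(Q)\qquad\text{for all }Q\in\mathcal D_j.
\end{equation}

\smallskip\noindent
{\bf Claim 2.} We have $\sum_j\one_{E_j}|I_j|\lesssim AD_2$ pointwise.\\
{\it Proof of Claim 2.}
Let $t=\ip y\omega$. If $|t-t'|\le2^{-k}$, then
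\[
|G_k(\omega,t)-G_k(\omega,t')|\le4|t-t'|\,\Gamma_k(\omega,y).
\]
For the remaining $k$ we use $|G_k|\lesssim2^{-k}$, which sums to $O(|t-t'|)$. Thus
\[
\sum_{k\ge j}|G_k(\omega,t)-G_k(\omega,t')|\lesssim|t-t'|\,(1+\Sigma_j(\omega,y)),
\]
and $\Sigma_j(\omega,y)$ depends on $y$ only through $t$. Let $j$ be the first index with $\omega\in E_j$. Integrating against a $2$-optimal coupling of $\mu^\omega$ and $\nu^\omega$ gives $\sum_{k\ge j}|I_k(\omega)|\lesssim AD_2(\omega)$.\hfill$\diamondsuit$

\smallskip\noindent
{\bf Claim 3.} If $A$ is a large enough absolute constant, then
\[
\|I_j\|_{L^1(\sigma)}\le2\int_{E_j}|I_j|\,d\sigma+C2^{-j}\|D_2\|_{L^1(\sigma)}.
\]
{\it Proof of Claim 3.}
Bernstein's inequality gives $|\kappa^{(k)}|\le1$ for all $k$. Let $T$ be the Taylor polynomial of $\kappa(2^j\cdot)$ at $0$ of degree $d=40\cdot2^j$. On $[-3,3]$, the derivative of the remainder is at most
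\[
2^j(3\cdot2^j)^d/d!\le2^j4^{-d}\le2^{-j}.
\]
Consequently the function
\[
P(\omega):=\iint b_j(x)\,T(\ip{y-x}\omega)\,dx\,df(y)
\]
satisfies $|I_j-P|\lesssim2^{-j}D_1\le2^{-j}D_2$.

Now $P$ is a trigonometric polynomial of degree at most $d$ in the angle, so $\|P'\|_{L^1}\le d\|P\|_{L^1}$ by Bernstein's inequality in $L^1$. For $Q\in\mathcal D_j$ we have $\sup_Q|P|\le\fint_Q|P|\,d\sigma+2\pi\int_Q|P'|\,d\sigma$. Hence \eqref{eq:thick} gives
\[
\int_{E_j^c}|P|\,d\sigma\lesssim A^{-2}\sum_{Q\in\mathcal D_j}\sigma(Q)\sup_Q|P|\lesssim A^{-2}\|P\|_{L^1(\sigma)}.
\]
For large $A$ this implies $\|P\|_{L^1(\sigma)}\le2\int_{E_j}|P|\,d\sigma$, and the claim follows.\hfill$\diamondsuit$

\smallskip
Summing Claim 3 over $j$ and applying Claim 2 proves the lemma.
\end{proof}

\begin{proof}[Proof of the upper bound in Main Theorem~\eqref{main:ball}]
Let $\mu,\nu\in\M_\infty$ with $\mk_{p,q}(\mu,\nu)\le\delta$, and take $g_j,b_j$ from Lemma~\ref{lem:potential}. By \eqref{eq:basic},
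\[
\left|\int g_j\,df\right|\lesssim\min\{1,2^{j(1+\beta_q)}\delta\}.
\]
When $p\ne1+\beta_q$, inserting this in \eqref{eq:multi} gives the result, as in \cite{Z}.

Now let $p=1+\beta_q$, so that $p\ge2$ and \eqref{eq:summable} holds. The term $j=0$ of \eqref{eq:multi} is $O(\delta)$. It remains to prove
\begin{equation}\label{eq:goal}
\sum_{j\ge1}2^{-jp}\int g_j\,df\lesssim\delta.
\end{equation}

\smallskip\noindent
\textbf{(The case $q=1$ or $n=2$):}
Here $p=n$. Since $K=\nabla\Theta$ with $\Theta$ radial, the profile of $2^{-jn}K_j$ is $\kappa(2^jt)\,\omega$, where
\[
\kappa(t):=c_n\int_\R i\tau|\tau|^{n-1}\widehat\Theta(\tau e_1)e^{i\tau t}d\tau.
\]
Two integrations by parts show that $|\kappa^{(k)}(t)|\le C_k(1+|t|)^{-2}$. The profile of $2^{-jn}g_j$ is
\[
\int\ip{b_j(x)}\omega\,\kappa\bigl(2^j(t-\ip x\omega)\bigr)\,dx.
\]
Applying Lemma~\ref{lem:circle} to each component of the $b_j$ gives \eqref{eq:goal}, because $\mk_{2,1}\le\mk_{p,q}$.

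\smallskip\noindent
\textbf{(The case $1<q<2$ and $n\ge3$):}
Put $\lambda_j:=2^{j(n-p)}$, and note that $n-p=(n-2)/q'>0$. Let $L_j$ be the function $\Lambda_1$ associated with $2^{-jp}g_j$. By Lemma~\ref{lem:ridge} and Young's convolution inequality,
\[
L_j\lesssim\lambda_j,\qquad
\|L_j\|_{L^2(\sigma)}^2\lesssim2^{j(n+2-2p)}\|b_j\|_{L^2}^2=\lambda_j^{2-q'}\|b_j\|_{L^2}^2.
\]
With $W:=D_p/\delta$, we have
\[
L_jW\lesssim\lambda_jW\one_{\{\lambda_j<W^{q-1}\}}+\lambda_j^{2-q'}W^2\one_{\{\lambda_j\ge W^{q-1}\}}+\lambda_j^{q'-2}L_j^2.
\]
Since $q'>2$, each of the first two terms sums over $j$ to $O(W^q)$. Therefore
\[
\sum_j\int L_j\,W\,d\sigma\lesssim\int W^q\,d\sigma+\sum_j\|b_j\|_{L^2}^2\lesssim1,
\]
by \eqref{eq:summable}. This implies \eqref{eq:goal}.

\smallskip\noindent
\textbf{(The case $q\ge2$):}
Here $p=(n+2)/2$ and $\|D_2\|_{L^2(\sigma)}\le\delta$. Choose $J\ge1$ with $2^{-Jp}<\delta\le2^{-(J-1)p}$. The terms with $j>J$ contribute $O(\delta)$ to \eqref{eq:goal}. Let $G$ be the profile of $w:=\sum_{j=1}^J2^{-jp}g_j$. By Lemma~\ref{lem:ridge},
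\[
|\partial_t^2G|\lesssim\sum_{j\le J}2^{j(n+1-p)}\lesssim2^{Jn/2}\lesssim\delta^{-1}.
\]
Taylor's formula, integrated against a $2$-optimal coupling, then gives
\[
\left|\int G(\omega,t)\,df^\omega(t)\right|\lesssim D_2(\omega)\,\|\partial_tG(\omega,\ip\cdot\omega)\|_{L^2(\mu)}+\delta^{-1}D_2(\omega)^2.
\]
After integration in $\omega$, we see that \eqref{eq:goal} follows from
\begin{equation}\label{eq:trace}
\sup_{y\in\R^n}\int_{\Sn}|\partial_tG(\omega,\ip y\omega)|^2\,d\sigma(\omega)\lesssim1.
\end{equation}

Fix $y$ and set $v:=(-\Delta)^{p/2}w(\cdot+y)$. Then $v$ is a translate of $\sum_{j=1}^J\Psi_j*b_j$, where $\Psi=(-\Delta)^{p/2}K$ and $\Psi_j=2^{jn}\Psi(2^j\cdot)$. The kernel $\Psi$ has integral zero and satisfies $|\Psi|+|\nabla\Psi|\lesssim(1+|x|)^{-n-1}$. For such kernels, the Littlewood--Paley inequality \cite[Theorem 6.1.2]{G} states in dual form that
\[
\Bigl\|\sum_j\Psi_j*b_j\Bigr\|_{L^a}\le C_a\Bigl\|\Bigl(\sum_j|b_j|^2\Bigr)^{1/2}\Bigr\|_{L^a},\qquad1<a<\infty.
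\]
So \eqref{eq:summable} gives $\|v\|_{L^4}+\|v\|_{L^{4/3}}\lesssim1$.

By \eqref{eq:profile} and the value of $p$,
\[
|\partial_tG(\omega,\ip y\omega)|\le2c_n\left|\int_0^\infty\tau^{n/2-1}\hat v(\tau\omega)\,d\tau\right|.
\]
Expand the square of this integral and write the second variable as $\lambda\tau$. All integrals converge absolutely, since $\hat v$ is continuous and decays rapidly. Polar coordinates and Plancherel's theorem give
\begin{align*}
\int_{\Sn}\left|\int_0^\infty\tau^{n/2-1}\hat v(\tau\omega)\,d\tau\right|^2d\sigma
&=C\int_0^\infty\lambda^{n/2}\int_{\R^n}\hat v(\xi)\overline{\hat v(\lambda\xi)}\,d\xi\,\frac{d\lambda}\lambda\\
&=C'\int_0^\infty\lambda^{-n/2}\int_{\R^n}v(x)v(x/\lambda)\,dx\,\frac{d\lambda}\lambda\\
&\le C'\|v\|_{L^4}\|v\|_{L^{4/3}}\int_0^\infty\min\{\lambda,\lambda^{-1}\}^{n/4}\,\frac{d\lambda}\lambda.
\end{align*}
The last step is H\"older's inequality, used in both orders. This proves \eqref{eq:trace}.
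\end{proof}

\subsection{Sharpness of the exponents}
We bound the sliced metrics from above with the following standard estimate.

\begin{lemma}\label{lem:1d}
Suppose $\mu,\nu\in\mathcal P_p(\R)$ both dominate $b(t)\,dt$, where $b\ge0$. Let $H(t):=(\mu-\nu)((-\infty,t])$, and assume $b>0$ wherever $H\ne0$. Then
\[
\mk_p^\R(\mu,\nu)^p\le\int_{\{H\ne0\}}|H|^p\,b^{1-p}\,dt.
\]
\end{lemma}

\begin{proof}
For $u\in(0,1)$, let $J_u$ be the open interval between the $u$-quantiles of $\mu$ and $\nu$. For $t\in J_u$ we have $H(t)\ne0$ and $|H(t)|\ge\int_{J_u}b$. By H\"older's inequality,
\[
|J_u|^p\le\Bigl(\int_{J_u}b\Bigr)^{p-1}\int_{J_u}b^{1-p}\le\int_{J_u}|H|^{p-1}b^{1-p}.
\]
Integrate in $u$, noting that the set $\{u\mid t\in J_u\}$ has measure at most $|H(t)|$.
\end{proof}

We bound the classical metric from below as follows. Suppose $\phi_k$ is $C\xi_k$-Lipschitz and vanishes outside $U_k$, for finitely many disjoint sets $U_k$. Put $\Xi:=\sum_k\xi_k\one_{U_k}$. Then $\sum_k|\phi_k(x)-\phi_k(y)|\le C|x-y|(\Xi(x)+\Xi(y))$, and so
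\begin{equation}\label{eq:test}
\sum_k\int\phi_k\,d(\mu-\nu)\lesssim\mk_p^{\R^n}(\mu,\nu)\,\|\Xi\|_{L^{p'}(\mu+\nu)}.
\end{equation}

We use coordinates $x=x_1(1,z)$ with $z=(z_2,z'')\in\R\times\R^{n-2}$, and write $\omega=(\omega_1,\omega_2,\omega'')$. When $n=2$, the variables $z''$ and $\omega''$ are absent. Set
\[
U:=\{x_1(1,z)\mid1\le x_1\le2,\ |z|\le1\}\subset\{1\le|x|<3\}.
\]

\begin{lemma}\label{lem:osc}
There is $\lambda_0\ge4$ with the following property. For $\lambda\ge\lambda_0$ and $0<\eps\le1$, there are probability measures $\mu,\nu$ supported in $\{1/\lambda\le|x|\le5\}$ and a $C$-Lipschitz function $\phi$ vanishing outside $U$ such that:
\begin{enumerate}
\item[(a)] $\mu=\nu$ outside $U$, and $\mu(U)=\nu(U)\le\eps$. If $m<\infty$, then also $\int_{\R^n\setminus U}|x|^m\,d\mu\lesssim\lambda^{-m}$.
\item[(b)] $\int\phi\,d(\mu-\nu)\gtrsim\eps/\lambda$.
\item[(c)] $D_p(\omega)\lesssim\eps\lambda^{-1}V_\lambda(\omega)$, where
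\[
V_\lambda(\omega):=
\begin{cases}
\lambda^{-1}(1+\lambda|\omega''|)^{-n}+\lambda^{-n},&q\le2,\\
\lambda^{-n/2},&q>2.
\end{cases}
\]
\end{enumerate}
In particular,
\begin{equation}\label{eq:pair}
\mk_p^{\R^n}(\mu,\nu)\gtrsim\eps^{1/p}\lambda^{-1},\qquad\mk_{p,q}(\mu,\nu)\lesssim\eps\lambda^{-1-\beta_q}.
\end{equation}
\end{lemma}

\begin{proof}
Fix nonzero real smooth functions $a(z_2)$ and $a_*(z'')$ supported in the balls of radius $1/2$, and a nonzero real $\chi\in C_c^\infty((1,2))$. Put $\psi_*:=a_*$ if $q\le2$, and $\psi_*:=a_*e^{i\lambda|z''|^2}$ if $q>2$. When $n=2$, put $\psi_*=\hat\psi_*=1$. Define
\[
g(z):=\Rea\bigl[\lambda^{-1}\partial_{z_2}\bigl(a(z_2)e^{i\lambda z_2}\bigr)\psi_*(z'')\bigr].
\]
Let $\eta$ be the signed measure $\chi(x_1)g(z)\,dx_1\,dz$ on $U$. It has total mass zero. Multiplying $\chi$ by a constant, we may assume that its total variation is at most one.

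The function $\phi:=\lambda^{-1}\chi(x_1)g(z)$ is $C$-Lipschitz. By the Riemann--Lebesgue lemma in $z_2$, for large $\lambda$ we have
\[
\int\phi\,d\eta=\lambda^{-1}\int\chi^2\int g^2\gtrsim\lambda^{-1}.
\]

Fix an integer $N>n$, with $N>n+m$ if $m<\infty$. We claim that $F(\omega,t):=\eta(\{\ip x\omega\le t\})$ satisfies
\begin{equation}\label{eq:F}
|F(\omega,t)|\lesssim V_\lambda(\omega)(1+\lambda|t|)^{-N}.
\end{equation}
Since $F=0$ if $|t|\ge3$ or $\omega_2=0$, we may exclude these cases. Fourier inversion for the distribution function of $\ip z{(\omega_2,\omega'')}$ gives
\[
F(\omega,t)=\Rea\frac{\omega_2}{2\pi\lambda}\int_\R\hat a(\tau\omega_2-\lambda)\,\hat\psi_*(\tau\omega'')\,e^{-i\tau\omega_1}\int\chi(x_1)e^{i\tau t/x_1}\,dx_1\,d\tau.
\]
The inner integral is $O((1+|\tau t|)^{-N})$. Substituting $v=\tau\omega_2$ and using $|\tau|\ge|v|$, we find
\[
|F(\omega,t)|\lesssim\lambda^{-1}\int_\R|\hat a(v-\lambda)|\,|\hat\psi_*(v\omega''/\omega_2)|\,(1+|vt|)^{-N}\,dv.
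\]
The range $|v|\le\lambda/2$ contributes $O(\lambda^{-n-N})$. The remaining range contributes at most
\[
C\lambda^{-1}(1+\lambda|t|)^{-N}\sup_{|\xi|\ge\lambda|\omega''|/2}|\hat\psi_*(\xi)|.
\]
If $q\le2$, the supremum is $O((1+\lambda|\omega''|)^{-n})$. If $q>2$, it is $O(\lambda^{-(n-2)/2})$, because the Fourier transform of $e^{i\lambda|z''|^2}$ has constant modulus $(\pi/\lambda)^{(n-2)/2}$. This proves \eqref{eq:F}.

Let $\rho$ be the probability measure on $\{1/\lambda\le|x|\le5\}\setminus U$ with density proportional to $|x|^{-N}$. This density is comparable to $\lambda^n(\lambda|x|)^{-N}$, so the $m$th moment of $\rho$ is $O(\lambda^{-m})$ when $m<\infty$. For $|t|\le3$, the density of $\rho^\omega$ at $t$ is at least $c\lambda(1+\lambda|t|)^{-N}$. To see this, integrate over the points $t\omega+x^\perp$, $x^\perp\perp\omega$, with $1/\lambda\le|x^\perp|\le2/\lambda$ if $|t|\le1/2$, and with $3\le|x^\perp|\le4$ otherwise.

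Finally, set
\[
\mu:=(1-\eps\eta^+(U))\rho+\eps\eta^+,\qquad\nu:=(1-\eps\eta^+(U))\rho+\eps\eta^-.
\]
Then (a) and (b) hold. Both measures dominate $\rho/2$, so Lemma~\ref{lem:1d} and \eqref{eq:F} give
\[
D_p(\omega)^p\lesssim\eps^pV_\lambda(\omega)^p\lambda^{1-p}\int_\R(1+\lambda|t|)^{-N}dt,
\]
which is (c). The first half of \eqref{eq:pair} follows from \eqref{eq:test}. The second half follows from $\|V_\lambda\|_{L^q(\sigma)}\lesssim\lambda^{-\beta_q}$, which holds because $\sigma(\{|\omega''|\le u\})\lesssim u^{n-2}$.
\end{proof}

\begin{proof}[Proof of the lower bounds in the Main Theorem, except for $m=p\in\N$]
As $\Omega_m$ is nondecreasing, it suffices to consider small $\delta$. Dilating by a fixed factor changes only constants, so it suffices to find pairs whose $m$th moments (or supports, if $m=\infty$) are uniformly bounded. Write $\beta=\beta_q$.

\smallskip\noindent
\textbf{(One pair):}
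Taking $\eps=1$ in \eqref{eq:pair} gives $\Omega_m(\delta)\ge\Omega_\infty(\delta)\gtrsim\delta^{1/(1+\beta)}$. Taking $\lambda=\lambda_0$ gives $\Omega_\infty(\delta)\gtrsim\delta^{1/p}$.

For $m<\infty$, take $\eps=\lambda^{-m}$ and dilate by $\lambda$. By (a), the $m$th moments are bounded. The two quantities in \eqref{eq:pair} become $\lambda^{-m/p}$ and $\lambda^{-m-\beta}$, so
\[
\Omega_m(\delta)\gtrsim\delta^{m/(p(m+\beta))}.
\]
This proves the lower bound in \eqref{main:ball}, the bound $\Omega_m(\delta)\gtrsim\delta^\alpha$ in \eqref{main:m}, and the lower bound in \eqref{main:p} for $q\le p$.

\smallskip\noindent
\textbf{(The case $m=p>1$ and $q>p$):}
Take $\mu,\nu,\phi$ from Lemma~\ref{lem:osc}, applied with $q$ replaced by $p$ and with $\eps=\lambda^{-p}$. The function $D_p$ is continuous. Taking the first terms of an equidistributed sequence in the orthogonal group, we find $O_1,\dots,O_L$ such that
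\[
\frac1L\sum_{k=1}^LD_p(O_k^{-1}\omega)^p\le2\mk_{p,p}(\mu,\nu)^p\qquad\text{for all }\omega\in\Sn.
\]
Put $r_k:=(10\lambda)^k$ and $w_k:=\lambda^pr_k^{-p}/L$, and define
\[
\tilde\mu:=\sum_kw_k(r_kO_k)_\sharp\mu+\Bigl(1-\sum_kw_k\Bigr)\delta_0.
\]
Define $\tilde\nu$ in the same way. The $p$th moments of these measures are bounded. By the joint convexity of $(\mk_p^\R)^p$,
\[
\mk_{p,\infty}(\tilde\mu,\tilde\nu)\lesssim\lambda\mk_{p,p}(\mu,\nu)\lesssim\lambda^{-p-\beta_p}.
\]
The summands of $\tilde\mu$, and of $\tilde\nu$, live on disjoint annuli. Apply \eqref{eq:test} with
\[
\phi_k=r_k^p\,\phi(r_k^{-1}O_k^{-1}\cdot),\qquad U_k=r_kO_kU,\qquad\xi_k=r_k^{p-1}.
\]
The left side is at least $c\lambda^p\eps/\lambda=c/\lambda$, and $\int\Xi^{p'}d(\tilde\mu+\tilde\nu)\le2\lambda^p\eps=2$. Hence $\mk_p^{\R^n}(\tilde\mu,\tilde\nu)\gtrsim1/\lambda$, and $\Omega_p(\delta)\gtrsim\delta^{1/(p+\beta_p)}$.

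\smallskip\noindent
\textbf{(The logarithm in \eqref{main:m}):}
Assume $n\ge3$, $p<q\le2$ and $m/p=(m+\beta)/(1+\beta)$. For large $L$ and $1\le k\le L$, set
\[
r_k:=10^k,\qquad h_k:=(r_k/r_L)^{m/p},\qquad\lambda_k:=r_k/h_k,\qquad\eps_k:=r_k^{-m}.
\]
The $\lambda_k$ decrease geometrically to $\lambda_L=r_L$, and
\[
h_k^p\eps_k=r_L^{-m},\qquad h_k\eps_k\lambda_k^{-\beta}=r_L^{-m-\beta}.
\]
Take the pair and the function $\phi^{(k)}$ given by Lemma~\ref{lem:osc} for $(\lambda_k,\eps_k)$, and dilate the pair by $r_k$. Let $\tilde\mu,\tilde\nu$ be the averages over $k$ of these dilated pairs. By (a) their $m$th moments are bounded. By (a) and Chebyshev's inequality,
\[
(\tilde\mu+\tilde\nu)(r_kU)\lesssim\frac1L\Bigl(\eps_k+r_k^{-m}\sum_ih_i^m\Bigr)\lesssim\frac{\eps_k}L.
\]
Apply \eqref{eq:test} with $\phi_k=h_k^{p-1}r_k\phi^{(k)}(\cdot/r_k)$, $U_k=r_kU$ and $\xi_k=h_k^{p-1}$. The left side is at least $cr_L^{-m}$, and $\int\Xi^{p'}d(\tilde\mu+\tilde\nu)\lesssim r_L^{-m}$. So $\mk_p^{\R^n}(\tilde\mu,\tilde\nu)\gtrsim r_L^{-m/p}$.

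On the other hand, convexity and (c) give
\begin{align*}
\mk_p^\R(\tilde\mu^\omega,\tilde\nu^\omega)
&\lesssim L^{-1/p}r_L^{-m-\beta}\sum_k\lambda_k^\beta V_{\lambda_k}(\omega)\\
&\lesssim L^{-1/p}r_L^{-m-\beta}\min\{\lambda_1,|\omega''|^{-1}\}^{(n-2)/q}.
\end{align*}
The last factor has $L^q(\sigma)$ norm $O((\log\lambda_1)^{1/q})=O(L^{1/q})$. Hence
\[
\mk_{p,q}(\tilde\mu,\tilde\nu)\le\delta_L:=CL^{1/q-1/p}r_L^{-m-\beta}.
\]
Since $L\asymp\log(e/\delta_L)$ and $\delta_{L+1}\asymp\delta_L$, the asserted bound follows.
\end{proof}

\subsection{Integer exponents}
\begin{proof}[Proof of the lower bound in Main Theorem~\eqref{main:p} for $p\in\N$]
Let $Y(e):=\Rea(e_1+ie_2)^{p+2}$ for $e=(e_1,\dots,e_n)\in\Sn$. This spherical harmonic is orthogonal to all polynomials of degree at most $p$, and to all functions of parity $(-1)^{p+1}$. Since $2t_+^p=t^p+t^p\operatorname{sgn}t$, it follows that
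\begin{equation}\label{eq:ghost}
\int_{\Sn}Y(e)\ip e\omega_+^p\,d\sigma(e)=0\qquad\text{for all }\omega\in\Sn.
\end{equation}
For $L\ge2$ and $r:=\exp L$, define
\begin{gather*}
\rho:=\frac cL|x|^{-n-p}\one_{\{1\le|x|\le3r\}}\,dx,\qquad
\nu:=\rho+(1-\rho(\R^n))\delta_0,\\
\mu:=\nu+\tfrac12Y(x/|x|)\one_{B_r}\rho.
\end{gather*}
If $c=c(n,p)>0$ is small, then $\mu,\nu\in\M_p$. Both measures dominate $\rho/2$. For $|t|\le r$, the density of $\rho^\omega$ at $t$ is at least $c'L^{-1}(1+|t|)^{-p-1}$. This is seen by integrating over the points $t\omega+x^\perp$ with $1\le|x^\perp|/\max\{1,|t|\}\le2$.

Let $H(t):=f^\omega((t,\infty))$. Then $|H|\lesssim1/L$ everywhere, and $H=0$ for $|t|\ge r$. For $1\le t\le r$, polar coordinates give
\[
H(t)=\frac CL\int_{\Sn}Y(e)\bigl(t^{-p}\ip e\omega_+^p-r^{-p}\bigr)_+\,d\sigma(e).
\]
By \eqref{eq:ghost}, this implies $|H(t)|\lesssim L^{-1}r^{-p}$. The same bound holds for $-r\le t\le-1$, as we see by replacing $\omega$ with $-\omega$. Lemma~\ref{lem:1d} now yields
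\[
D_p(\omega)^p\lesssim\frac1L\Bigl(1+r^{-p^2}\int_1^rt^{p^2-1}\,dt\Bigr)\lesssim\frac1L.
\]
Thus $\mk_{p,q}(\mu,\nu)\to0$ as $L\to\infty$.

However, the function $\phi(x):=|x|^pY(x/|x|)$ satisfies
\[
|\phi(x)-\phi(y)|\lesssim|x-y|(|x|+|y|)^{p-1},
\]
and $\int\phi\,df$ is a positive constant independent of $L$. H\"older's inequality gives $\mk_p^{\R^n}(\mu,\nu)\gtrsim1$. Hence $\Omega_p(\delta)\gtrsim1$ for every $\delta>0$.
\end{proof}

\end{document}
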